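\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}{Question}

\newcommand{\cc}{\mathfrak c}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title{On a pseudocompact space with a sharp base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A base is \emph{sharp} if the finite intersections of any infinitely many of
its members through a point form a local base there. We give a short,
self-contained proof of the theorem, due to Good, Knight and Mohamad with a
correction by Bailey and Gruenhage, that there is a non-metrizable
pseudocompact Tychonoff space $P$ with a sharp base such that $P$ has no
$G_\delta^*$-diagonal and $P\times[0,1]$ has no sharp base. Our space is an
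almost disjoint family of countable sets, with the topology of the Cantor
cube, and is defined without transfinite recursion.
\end{abstract}

\maketitle

Sharp bases were defined by Alleche, Arhangel'ski\u\i\ and Calbrix \cite{AAC}.
They lie between the uniform bases of Alexandroff and the weakly uniform bases
of Heath and Lindgren \cite{HL}, and they are strong enough to make a regular
space metrizable once it is separable, locally compact or countably compact
(see \cite{AAC}, \cite{AJRS}). Pseudocompactness does not belong on this list.
The purpose of this note is to give a simple construction that shows why. All
spaces are $T_1$.

\begin{defn}
Let $X$ be a space.
\begin{enumerate}
\item A base for $X$ is \emph{sharp} if, for any distinct members
$B_0,B_1,\dots$ of it with a common point $x$, every neighbourhood of $x$
contains $B_0\cap\dots\cap B_n$ for some $n$.
\item A base for $X$ is \emph{weakly uniform} if any two distinct points lie
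together in only finitely many of its members. Every sharp base is weakly
uniform.
\item $X$ has a \emph{$G_\delta^*$-diagonal} if it has open covers $\G_n$,
$n\in\omega$, such that $\bigcap_n\overline{\st(x,\G_n)}=\{x\}$ for every
$x\in X$.
\item A \emph{cluster point} of a sequence $(U_n)$ of subsets of $X$ is a point
each of whose neighbourhoods meets $U_n$ for infinitely many $n$.
\end{enumerate}
\end{defn}

We use the standard fact that a Tychonoff space is pseudocompact if and only if
every sequence of non-empty open sets has a cluster point
\cite[3.10.22]{En}. In such a space, therefore, a decreasing sequence of
non-empty clopen sets has a common point.

Whether a pseudocompact space with a sharp base must be metrizable was asked in
\cite{AAC} and \cite{AJRS}, and whether sharp bases survive multiplication by
$[0,1]$ was asked in \cite{AAC}. Good, Knight and Mohamad \cite{GKM} proposed
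one counterexample to both. They attach limit points to the metric space
${}^\omega\cc$ by a recursion of length $\cc$, deciding at each stage whether a
new point is needed and thinning its neighbourhoods so as to preserve three
inductive conditions. The claims about the product and the diagonal are then
deduced from theorems of Uspenski\u\i\ \cite{Us}, McArthur \cite{Mc} and
Arhangel'ski\u\i\ \emph{et al.}\ \cite{AJRS}. The space as first defined is not
regular; Bailey and Gruenhage \cite{BG} modified the construction to make it
Tychonoff. (See also the erratum \cite{GKMe}. We have not had the texts of
\cite{BG} and \cite{GKMe} at hand, so the details just given are those of
\cite{GKM}.)

Here we take instead the infinite members of a compact family $K$ of sets, any
two of which have finite intersection. Such a space is automatically Tychonoff,
and compactness of $K$ makes its obvious base sharp. For pseudocompactness we
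give \emph{every} $\Delta$-system its own coordinates, so that no decisions
have to be made and $K$ can be written down at once. The idea of adjoining one
new coordinate to each of a sequence of disjoint sets comes from Reznichenko's
Talagrand compact space (see \cite{Ar}, \cite{AAM}), and the listing of
sequences with repetitions is as in \cite{GKM}. What we add is the observation
that non-empty roots can be allowed while intersections stay finite, provided
that finitely many terms of each $\Delta$-system are discarded. For the product
we combine a variant of the slicing argument of \cite{GKM} with the method of
Watson \cite{Wa} and Uspenski\u\i\ \cite{Us}. For the diagonal we use a familiar
category argument and the idea behind McArthur's theorem \cite{Mc}. Both
arguments are given in full.

\begin{ex}\label{main}
There is a zero-dimensional Tychonoff space $P$ with a sharp base which is
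pseudocompact and not metrizable. Moreover $P$ has no $G_\delta^*$-diagonal,
and $P\times[0,1]$ has no weakly uniform base, hence no sharp base.
\end{ex}

\begin{proof}
Identify the subsets of $\cc$ with the points of the Cantor cube $2^\cc$. As
usual, an ordinal is the set of smaller ordinals.

Call a sequence $s=(s(n))_{n\in\omega}$ of finite subsets of $\cc$ a
\emph{$\Delta$-sequence} if $s(m)\cap s(n)=s(0)$ whenever $m\ne n$. Constant
sequences are allowed. A $\Delta$-sequence converges in $2^\cc$ to its
\emph{root} $s(0)$. List the $\Delta$-sequences as $(s_\alpha)_{\alpha<\cc}$,
each appearing $\cc$ times, write $r_\alpha=s_\alpha(0)$, and put
\begin{align*}
H_\alpha&=\bigcup\{s_\beta(n):\beta\in r_\alpha,\ n\le|r_\alpha|\},\\
C_\alpha&=\{s_\alpha(n):n\in\omega,\
           s_\alpha(n)\cap H_\alpha\subseteq r_\alpha\},\\
K&=\{x\subseteq\cc: x\cap\alpha\in C_\alpha\text{ for every }\alpha\in x\}.
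\end{align*}
Our space is $P=\{x\in K:x\text{ is infinite}\}$. As a subspace of $2^\cc$, it
is zero-dimensional and Tychonoff.

Since $H_\alpha$ is finite, $C_\alpha$ contains $s_\alpha(n)$ for all large
$n$. It also contains the limit $r_\alpha$, so it is closed. The maps
$x\mapsto x\cap\alpha$ are continuous, so $K$ is closed in $2^\cc$ and hence
compact. If $\alpha\in x\in K$, then $x\cap\alpha$ is a finite member of $K$.
Thus each $x\in P$ has order type $\omega$ and is a limit of finite members of
$K$. We need two more properties of $K$.

\begin{enumerate}
\item[(A)] \emph{Distinct members of $K$ have finite intersection.}
\end{enumerate}

Suppose that $x,y\in K$, that $x\cap y$ is infinite and that
$\delta\in x\setminus y$. As $x$ has order type $\omega$, there is
$\beta\in x\cap y$ above $\delta$, and $\delta\in x\cap\beta=s_\beta(n)$ for
some $n$. Choose $\alpha\in x\cap y$ above $\beta$ with
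$|x\cap y\cap\alpha|\ge n$. The sets $x\cap\alpha$ and $y\cap\alpha$ are
distinct terms of $s_\alpha$, so $r_\alpha=x\cap y\cap\alpha$. Hence
$\beta\in r_\alpha$ and $n\le|r_\alpha|$, which puts $\delta$ in $H_\alpha$.
Since $\delta\in x\cap\alpha\in C_\alpha$, we get
$\delta\in r_\alpha\subseteq y$, a contradiction.

\begin{enumerate}
\item[(B)] \emph{If $s$ is a $\Delta$-sequence in $K$ and $\gamma<\cc$, then
there are $\gamma<\alpha_0<\alpha_1<\dots<\cc$ such that, for each $k$,
\[
s(n)\cup\{\alpha_0,\dots,\alpha_k\}\in K
\quad\text{for $n=0$ and for all large $n$.}
\]
In particular, $s(0)\cup\{\alpha_k:k\in\omega\}\in P$.}
\end{enumerate}

Since $\cc$ has uncountable cofinality and $s$ is listed $\cc$ times, there is
$\alpha_0>\gamma$ with $s_{\alpha_0}=s$ and $\bigcup_ns(n)\subseteq\alpha_0$.
Then $s(n)\cup\{\alpha_0\}\in K$ whenever $s(n)\in C_{\alpha_0}$, so for $n=0$
and for all large $n$. These sets form a $\Delta$-sequence in $K$ with root
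$s(0)\cup\{\alpha_0\}$. Apply the same step to it to obtain $\alpha_1$, and so
on. The last assertion holds because $K$ is closed.

Applied to a constant sequence, (B) shows that a finite member of $K$ agrees
with some member of $P$ below any given $\gamma<\cc$. So \emph{$P$ is dense in
$K$}.

\medskip
\emph{$P$ has a sharp base.} For finite $a\subseteq\cc$ let
$[a]=\{x\in P:a\subseteq x\}$, and let $\B$ be the family of these clopen sets.
Let $x\in P$, and let $a_0,a_1,\dots$ be any finite subsets of $x$ whose union
is infinite. By (A), the compact sets $\{y\in K:a_j\subseteq y\}$ have only $x$
in common. So every neighbourhood of $x$ in $P$ contains
\[
[a_0]\cap\dots\cap[a_n]=[a_0\cup\dots\cup a_n]
\]
for some $n$. This shows that $\B$ is a base. It also shows that $\B$ is sharp,
because $\bigcup_ja_j$ is infinite whenever the sets $[a_j]$ are distinct.

\medskip
\emph{$P$ is pseudocompact.} Let $O_1,O_2,\dots$ be non-empty open subsets of
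$K$, each defined by fixing finitely many coordinates, and let $\gamma<\cc$ lie
above all these coordinates. As $P$ is dense in $K$, it is enough to find a
cluster point of $(O_n)$ that belongs to $P$.

Pick finite sets $a_n\in O_n$. They lie in the power set of a countable set,
which is compact and metrizable, so on passing to a subsequence we may assume
that they converge to some $z\in K$. If $z$ is infinite, we are done. If $z$ is
finite, then eventually $a_n\supseteq z$, and $a_n\setminus z$ eventually
misses any given finite set. Passing to a further subsequence, we may assume
that $(z,a_1,a_2,\dots)$ is a $\Delta$-sequence. Take $\alpha_0,\alpha_1,\dots$
as in (B). For fixed $k$, the sets $a_n\cup\{\alpha_0,\dots,\alpha_k\}$ belong
to $O_n$ for all large $n$, so their limit $z\cup\{\alpha_0,\dots,\alpha_k\}$
is a cluster point of $(O_n)$. The cluster points form a closed set, so
$z\cup\{\alpha_k:k\in\omega\}\in P$ is one of them.

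\medskip
\emph{$P$ is not metrizable.} The clopen sets $N_\alpha=\{x\in P:\alpha\in x\}$
cover $P$. No finitely many of them do, since $\varnothing\in K$ is in the
closure of $P$. So $P$ is pseudocompact but not compact, and cannot be
metrizable.

\medskip
\emph{$P\times[0,1]$ has no weakly uniform base.} Suppose that it has one, and
let $\W$ be the cover formed by those of its members that lie in some
$N_\alpha\times[0,1]$. For $W\in\W$, $k\ge1$ and $U\subseteq P$, put
\begin{align*}
W(k)&=\{x\in P:\{x\}\times[0,1/k]\subseteq W\},\\
\W_k(U)&=\{W\in\W:W(k)\cap U\ne\varnothing\}.
\end{align*}
The sets $W(k)$ are open, since $[0,1/k]$ is compact, and they increase with
$k$.

For each $k$, every non-empty open subset of $P$ contains a non-empty open $U$
with $\W_k(U)$ finite. Otherwise we could choose in turn distinct
$W_0,W_1,\ldots\in\W$ and decreasing non-empty clopen sets
$V_i\subseteq W_i(k)$. For $x\in\bigcap_iV_i$, both $(x,0)$ and $(x,1/k)$ would
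lie in every $W_i$, contrary to weak uniformity.

As finitely many $N_\alpha$ never cover $P$, we can now choose non-empty open
sets $U_1,U_2,\dots$ so that $\W_k(U_k)$ is finite and $U_k\times[0,1]$ misses
all members of $\W_j(U_j)$ for $j<k$. The families $\W_k(U_k)$ are then
pairwise disjoint. But a cluster point of $(U_k)$ lies in some $W(m)$, and this
$W$ belongs to $\W_k(U_k)$ for infinitely many $k\ge m$, a contradiction.

\medskip
\emph{$P$ has no $G_\delta^*$-diagonal.} Let $A$ be the uncountable set of
those $\alpha$ for which $s_\alpha$ is constantly $\varnothing$. For
$\alpha\in A$ we have $\{\alpha\}\in K$, so $N_\alpha\neq\varnothing$ by
density, and every member of $N_\alpha$ has least element $\alpha$. Hence these
sets $N_\alpha$ are pairwise disjoint.

Suppose that open covers $\G_n$ witness a $G_\delta^*$-diagonal. We may assume
that $\G_{n+1}$ refines $\G_n$. For $\alpha\in A$ let
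$D_{\alpha,n}=\st(P\setminus N_\alpha,\G_n)$. A member of $\G_n$ that meets
$P\setminus\overline{D_{\alpha,n}}$ is contained in $N_\alpha$, so it does this
for at most one $\alpha\in A$. By pseudocompactness, for each $n$ only finitely
many of the open sets $P\setminus\overline{D_{\alpha,n}}$ are non-empty. So
there is $\alpha\in A$ such that $D_{\alpha,n}$ is dense for every $n$.

Choose decreasing non-empty clopen sets
$V_n\subseteq N_\alpha\cap D_{\alpha,n}$ and a point $x$ common to them all.
The open sets $\st(x,\G_n)\setminus N_\alpha$ are non-empty and decreasing, so
they have a cluster point, and it lies in
$\bigcap_n\overline{\st(x,\G_n)}\setminus N_\alpha$. Since $x\in N_\alpha$,
this is a contradiction.
\end{proof}

The only properties of $\cc$ that we used are that $\cc^\omega=\cc$ and, as a
consequence, that its cofinality is uncountable. The same proof therefore gives
examples of arbitrarily large cellularity.

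\begin{prop}
If $\kappa$ is an infinite cardinal with $\kappa^\omega=\kappa$, then
$2^\kappa$ has a subspace with all the properties in Example \ref{main} that
contains $\kappa$ pairwise disjoint non-empty open sets.
\end{prop}

Because every $\Delta$-sequence has to be listed, the method says nothing about
smaller examples.

\begin{qu}
Is it consistent that some non-metrizable pseudocompact Tychonoff space has a
sharp base of cardinality less than $\cc$?
\end{qu}

\end{document}
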